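\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Tracing all mutually connected components of random and lattice multiplex networks in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resilience of interdependent networks is commonly measured by following their mutually connected components (MCCs) while links are removed. On sparse networks, existing methods that follow all MCCs are superlinear, both in their measured running times and in their proven bounds. Here we show that linear time suffices for the standard network models. For two randomly wired layers with arbitrary degree sequences, we obtain every MCC at every stage of a random or degree-based removal process in expected time linear in the number of nodes and links. The output is exact on every input. The algorithm provisionally treats all components of a layer that contain many cycles as one component, and checks this assumption at the end. For multiplex lattices with $N$ nodes in any fixed dimension, a second algorithm takes deterministic $O(N)$ time for every removal order. Both bounds are optimal.
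\end{abstract}

\maketitle

{\it Introduction.}$-$ Power, communication and transport systems rely on one another, so damage to one of them can come back to it through the others. Buldyrev {\it et al.}~\cite{Buldyrev} described such cascades as percolation on two coupled networks and found that the collapse can be abrupt. Their model can be viewed as a multiplex network with two layers of links, $A$ and $B$, on the same $N$ nodes~\cite{Son}. A set of nodes is mutually connected if it induces a connected graph in each layer. The maximal sets of this kind are the mutually connected components (MCCs). The largest gives the order parameter, and the others give the cluster-size distribution.

In ordinary percolation, one essentially linear pass yields the clusters at all link densities~\cite{NewmanZiff}. Cascades make the corresponding task for MCCs harder. Schneider {\it et al.}~\cite{Schneider} followed the largest cluster under node removal, at a measured cost of order $N\log N$. Hwang, Choi, Lee and Kahng~\cite{Hwang} followed all MCCs under link removal by means of dynamic spanning forests. They measured running times of about $N^{1.2}$ on random graphs and $N^{1.3}$ on the square lattice. Grassberger's method~\cite{Grassberger} finds all MCCs of one network by alternating searches in the two layers, and its cost per node grows as a power of $N$ at the transition of Erd\H{o}s--R\'enyi (ER) layers. Message passing~\cite{Cellai} predicts the giant MCC of a locally treelike network, but is an approximation on a finite one. Reference~\cite{Review} surveys these methods.

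Rigorous bounds come from computer science, where MCCs are called common connected components. A single network of size $M$ can be decomposed in $O(M\log^2M)$ time~\cite{Gai,BuiXuan}, or in $O(M\log M)$ time if its layers are planar~\cite{BuiXuan}. The general method maintains connectivity in each layer~\cite{HDT} and scans the smaller side of each split, so it also handles link removals. With the structure of Ref.~\cite{Huang} it takes $O(M\log M(\log\log M)^2)$ expected time, which is the best bound we know of in the literature for sparse random layers. For a single layer under deletions, linear time is known for planar graphs~\cite{Lacki} and for graphs of sufficiently large polylogarithmic mean degree~\cite{Aamand}. These results do not find the links that a split cuts in the other layer.

Here we obtain the whole history of all MCCs in linear time. Theorem~\ref{thm:random} covers randomly wired layers with arbitrary degrees, and Theorem~\ref{thm:lattice} covers lattices. On random layers we avoid both sources of logarithmic cost. We do not maintain spanning forests. Instead we test only whether a component with few cycles has broken off, which takes constant amortized time, and we prove that with high probability no other split affects the result. We also prove that the detached sets fall apart so quickly that scanning all of them takes linear time. The use of cycles as a sign of belonging to the giant is implicit in message passing, and a final self-check was used in Ref.~\cite{Aamand}. The lattice algorithm builds on the nested regions and lookup tables of Ref.~\cite{Lacki}.

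{\it Algorithm.}$-$ We begin with notation and with the data structure that the algorithm needs. Loops and parallel links are allowed, and each link consists of two stubs. Let $M$ be $N$ plus the number of stubs in the initial network $G_0$. Let $G_t$ be the network after $t$ link removals, for $0\le t\le T$. The output is the {\it history}: the forest, ordered by inclusion, of all sets that are an MCC of some $G_t$, each with its size and the step at which it splits. One linear scan of the history gives the number of MCCs, the largest size and the changes in the size distribution at every step. We count operations on words of $\Theta(\log M)$ bits.

The {\it excess} $x(H)$ of a graph is its number of links minus its number of nodes. If $H$ is a nonempty subgraph of a connected graph $C$, then comparing their numbers of independent cycles gives
\begin{equation}
x(H)\le x(C). \label{eq:mono}
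\end{equation}
Fix a constant integer $r\ge1$ and put
\[
\kappa=\max\{3r,\lceil M^{1/8}\rceil\}.
\]
A graph is {\it rich} if its excess is at least $\kappa$ and each of its components has excess at least $r$. It is {\it coherent} if it is connected or rich. A node set is coherent if it induces a coherent graph in both layers. Coherence is weaker than connectivity, and cheaper to maintain.

A {\it monitor} stores one graph $H$ with fixed integer node weights $\omega(v)\ge\max\{1,\deg v\}$, whose initial total is $\Omega$. It has two operations:
\begin{enumerate}
\item Start$(H,\omega)$ builds the structure.
\item Delete$(e)$ deletes the link $e$ from $H$.
\end{enumerate}
Either operation may end by {\it discarding} some components of $H$, that is, by listing them and removing them from $H$.

\begin{lemma}\label{lem:monitor}
There is a deterministic monitor that discards only components of weight at most $\Omega/2$ and leaves $H$ coherent or empty after every operation. Its total running time is $O(\Omega+\min\{\Omega,\kappa\}^2)$.
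\end{lemma}

The construction is given in Appendix~\ref{app:monitor}.

The algorithm keeps a partition of the nodes into {\it parts}, which are split but never merged. Initially there is one part. A link is {\it active} if it has not been removed and its ends lie in the same part. We write $\ell(W)$ for the number of active links in a part $W$.

The first stage treats $G_0$ by calling Refine on the initial part and then running step (iv). The procedure Refine$(W)$ does nothing if $|W|\le1$, and otherwise consists of steps (i) and (ii).
\begin{enumerate}[(i)]
\item Put $\ell=\ell(W)$. Split $W$ into its components in layer $A$, and split each of these into its components in layer $B$. The resulting parts with at least two nodes are the {\it pieces} of the call.

\item If a piece $U$ has more than $\ell/2$ active links, {\it open} it. This means giving each of its nodes a weight equal to its number of active stubs in the two layers, and starting one monitor for each layer on the graph induced by $U$. Call Refine on every other piece.

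\item Whenever a monitor of an open part $U$ discards a component $C$, split $S=C\cap U$ off from $U$ and call Refine$(S)$. The remainder keeps the name $U$ and the two monitors. In the other monitor of $U$, queue for deletion all links incident to $C$.

\item While the queue is not empty, take a link from it. If the link is still in the monitor concerned, delete it there and handle the discarded components by (iii).
\end{enumerate}
The second stage processes the removals and checks the result.
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item For $t=1,\dots,T$, remove the $t$th link. If it is in a monitor, queue it and run (iv).

\item Let $\tau(e)$ be the step at which $e$ ceased to be active, with $\tau=0$ for the first stage and $\tau=T+1$ for links that stay active. Compute a maximum spanning forest of each layer with respect to $\tau$. After step $t$, the active links of that layer form $N-f_t$ components, where $f_t$ counts the forest links with $\tau>t$. Check that, for both layers and all $t$, this equals the number of parts recorded after step $t$. If it does not, recompute the parts, $\tau$ and the forests by brute force. Build the history by adding the forest links of layer $A$ in order of decreasing $\tau$.
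\end{enumerate}

Step (vi) takes $O(M)$ time when the check succeeds. Indeed, optimal spanning forests with integer weights can be found in linear time~\cite{FredmanWillard}, the values of $\tau$ can be sorted by counting, and union--find takes linear time when the unions follow a forest known in advance~\cite{GabowTarjan}. The brute-force method repeats a linear-time pass through both layers until no part splits. It makes at most $N+T+1$ passes in all, and so takes $O(M^2)$ time.

{\it Assessment.}$-$ We first establish correctness, which requires no assumption about the network.

\begin{proposition}\label{prop:correct}
After step $t$, (a) every MCC of $G_t$ lies within one part, and (b) every part is coherent in $G_t$. The final output is exact.
\end{proposition}

\begin{proof}
Each MCC of $G_t$ lies within an MCC of $G_{t-1}$, so for (a) it suffices to examine the splits. A split in (i) follows the components of one layer within a part, and cannot divide an MCC. In (iii), the monitor holds every active link of its layer inside $U$. Hence no such link joins $C\cap U$ to $U\setminus C$, and again no MCC is divided.

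When the queue is empty, every part is either a single node or open. Let $U$ be a nonempty open part and $H$ the graph of one of its monitors. The node set of $H$ contains $U$. A node of $H$ outside $U$ has been discarded by the other monitor, so it is isolated in $H$. A coherent graph with more than one node has no isolated node. Thus $H$ is exactly the graph induced by $U$ in its layer, which proves (b).

If the check in (vi) succeeds, every part is connected in both layers, and is an MCC by (a). Otherwise brute force supplies the answer.
\end{proof}

Next we specify the random networks. A network is {\it uniformly wired} if, given the stubs of every node, its layers are independent uniformly random pairings of their stubs. This is the multiplex configuration model. The degrees are arbitrary, and may be random and correlated between the layers; only $M$ is regarded as fixed.

A removal rule is {\it blind} if each step selects a stub, using only the stub sets, the links already removed and independent randomness, and then removes the link at that stub. Examples are uniformly random link removal, random removal from the two layers in turn, and removal of all links of nodes chosen at random or by degree. Revealing one link of a uniform pairing leaves the rest uniform. Hence, under a blind rule, every $G_t$ is uniformly wired if $G_0$ is.

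\begin{theorem}\label{thm:random}
Let $a\ge1$ be an integer and take $r=24(a+2)$. If $G_0$ is uniformly wired and the removal rule is blind, then with probability $1-O(M^{-a})$ the check in (vi) succeeds and the algorithm takes $O(M)$ time. The expected time is also $O(M)$. The implied constants depend only on $a$.
\end{theorem}

The proof uses two lemmas, which are proved in Appendices~\ref{app:coherent} and \ref{app:light}. The first concerns a single network, and does not refer to the order of events in a cascade.

\begin{lemma}\label{lem:coherent}
In a uniformly wired network with at most $M$ nodes, every maximal coherent set is mutually connected, with probability $1-O(M\kappa^{-r/3})$.
\end{lemma}

For an integer $0\le j\le\log_2M$, call a node set {\it $j$-light} if it has at most $2^{-5j/6}M$ stubs in $G_0$.

\begin{lemma}\label{lem:light}
If $G_0$ is uniformly wired, the following holds for all $j$ with probability $1-O(2^{-M^{5/6}})$. Take any forest of $f$ links in one layer of $G_0$, whose trees are $j$-light and have at least two nodes each. Then at most $f/4+3\cdot2^{-j/6}M$ links of the other layer have both ends in the same tree.
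\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The conclusion of Lemma~\ref{lem:coherent} holds for all the $G_t$ at once, except with probability $O(M^2\kappa^{-r/3})=O(M^{-a})$. In that case Proposition~\ref{prop:correct}(b) places each part inside a mutually connected set. By (a) the parts are the MCCs, so the check succeeds.

For the running time, assume the conclusion of Lemma~\ref{lem:light}. Call an execution of Refine {\it stalled} if more than $\ell/2$ active links remain in its pieces. Only a stalled call opens a part, and that part has $\Omega\le2\ell$. The {\it children} of a call are the calls on its other pieces and the calls on sets later split off from the part it opened. They act on disjoint sets. Each child has at most $\ell/2$ links: this is immediate for the pieces, and a set $S$ split off has $2\ell(S)\le\omega(S)\le\Omega/2\le\ell$.

Step (i) costs $O(|W|+\ell)$. The term $|W|$ is $N$ for the first call and at most $\ell+1$ for a call on a piece. For sets split off from an open part, these terms and the work of (iii) add up to $O(\Omega)$. By Lemma~\ref{lem:monitor}, the total time is of order
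\begin{equation}
M+\sum_{\rm calls}\ell+\sum_{\rm opened\ parts}\min\{\Omega,\kappa\}^2. \label{eq:time}
\end{equation}

Consider the stalled calls with $2^{-j-1}M<\ell\le2^{-j}M$. None is a descendant of another, so their node sets are disjoint. Fewer than $2^{5j/6}$ of these sets fail to be $j$-light, and those contribute at most $2^{-j/6}M$ to the sum of $\ell$. Let $\Lambda$ be the contribution of the $j$-light ones.

The $B$-links that remain in their pieces lie inside components of layer $A$ with at least two nodes. The $A$-links that remain lie inside the pieces, which are connected in layer $B$. Take a spanning forest of those $A$-components in layer $A$, and one of the pieces in layer $B$. Together the two forests have at most $\Lambda$ links, and their trees are $j$-light. Applying Lemma~\ref{lem:light} to each gives
\[
\Lambda/2\le\Lambda/4+6\cdot2^{-j/6}M.
\]
Therefore
\begin{equation}
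\sum_{\substack{\text{stalled calls}\\ 2^{-j-1}M<\ell\le2^{-j}M}}\ell\ \le\ 25\cdot2^{-j/6}M. \label{eq:scale}
\end{equation}

Let $L_s$ and $L_n$ be the sums of $\ell$ over all stalled calls and all other calls. Equation~(\ref{eq:scale}) gives $L_s=O(M)$. The children of a stalled call have at most $\ell$ links in total, and those of any other call have at most $\ell/2$. Hence
\[
L_s+L_n\le M+L_s+L_n/2,
\]
and $L_n\le2M$.

It remains to bound the last sum in Eq.~(\ref{eq:time}). A part opened by a call with $\ell\ge\kappa^2$ contributes at most $\ell$, so these parts contribute at most $L_s$. A part opened by a call with $\ell<\kappa^2$ contributes at most $2\kappa\ell$. By Eq.~(\ref{eq:scale}), these parts contribute
\[
O\big(\kappa M(\kappa^2/M)^{1/6}\big)=O(\kappa^{4/3}M^{5/6})=O(M).
\]

Finally, on any input the tree of calls has depth $O(\log M)$, so Eq.~(\ref{eq:time}) is $O(\kappa M\log M)$. Even with brute force the time is thus $O(M^2)$. Since $a\ge1$, the exceptional event adds only $O(M)$ to the expectation.
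\end{proof}

Theorem~\ref{thm:random} applies to the usual ensembles. If the ends of all links are drawn independently with prescribed node probabilities, the result is uniformly wired. This includes the static scale-free model~\cite{Goh} for every degree exponent $\gamma>2$, with loops and repeated draws retained. Undoing the draws in reverse order is equivalent to uniformly random removal. Loops and repetitions do not affect MCCs, so such a sweep gives the MCCs of the static model at every smaller mean degree.

The theorem also survives conditioning on an event of probability at least $M^{-c}$, if we take $a\ge c+1$. A uniform pairing is a simple graph with probability bounded away from zero when its degrees satisfy $\sum d_v^2=O(\sum d_v)$~\cite{Janson}. Hence the expected time is linear for uniformly random simple layers with such degrees. In particular, it is $O(N)$ for ER layers of bounded mean degree.

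Lattices need a different method, because two components with many cycles can coexist in them. Their small boundaries give a worst-case bound instead.

\begin{theorem}\label{thm:lattice}
Fix $d\ge1$. Let both layers be subgraphs of the same $d$-dimensional hypercubic lattice with $N$ nodes, with free or periodic boundaries. For every removal order, the history can be computed deterministically in $O(N)$ time.
\end{theorem}

The algorithm and proof are in Appendix~\ref{app:lattice}.

{\it Summary.}$-$ We have shown that all MCCs can be traced through an entire removal process in linear time, on randomly wired layers and on lattices. This is the cost of reading the input, and it replaces the measured exponents $1.2$ and $1.3$ of Ref.~\cite{Hwang} by a proven exponent $1$ without logarithmic corrections. For random layers, the parts are also available immediately after each removal. They equal the MCCs with high probability, and the final check certifies this.

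The bound of Theorem~\ref{thm:random} is an average over the wiring. We have not proved it for arbitrary networks, for attacks that inspect the wiring, or for uniform removal from simple graphs with $\gamma\le3$. In those cases the algorithm is still exact. We have not optimized the constants or run simulations, and make no claim about speed at particular system sizes.

\appendix

\section{The monitor}
\label{app:monitor}

We prove Lemma~\ref{lem:monitor}.

{\it Core and kernel.} Repeatedly peel off a node of remaining degree at most one, directing its remaining link, if any, away from it. What is left is the {\it core}. Peeled nodes and links remain in $H$. A link outside the core is a bridge, and the side containing its tail is a tree.

The {\it kernel} $K$ is obtained from the core by repeatedly replacing a loopless node of degree two, together with its two links, by one link. A kernel link represents a path in the core and is stored as the pair of its end stubs. The components of $K$ correspond to the components of $H$ that contain a cycle, and have the same excesses. A component of excess zero is a single loop, and all other components have minimum degree at least three.

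When a core link $e=uv$ is deleted, we walk along the core in both directions to the kernel nodes $y$ and $z$ that end its path. Let $K'$ be $K$ without the corresponding link. The components of $y$ and $z$ in $K'$ correspond to those of $u$ and $v$ in $H-e$, again with the same excesses. After the tests below, we resume peeling and replacement to restore the core and kernel. Every link walked along leaves the core. Every peeling or replacement step takes constant time and permanently removes a node from the core or kernel. All this maintenance therefore costs $O(\Omega)$.

{\it Reset.} A reset computes the components of $H$, keeps a heaviest one and discards the others, each of which weighs at most $\Omega/2$. It takes $O(\Omega)$ time. The monitor then enters {\it fast mode} if the remaining component has excess at least $\kappa$, and {\it exact mode} otherwise. Start builds the core and kernel and performs a reset.

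{\it Fast mode.} Here $H$ is rich before each deletion. If $e$ is outside the core, call the tree on its tail side {\it exposed}. The other side keeps the excess of the old component.

If $e$ is in the core, search $K'$ from $y$ and from $z$, abandoning each search once it has seen $3r$ links. A component that is exhausted before this is exposed. The searches take $O(r)$ time. A component of $K'$ with $h$ nodes and $k$ links satisfies $2k\ge3h-2$, so $k-h\le r-1$ implies $k\le3r-1$. Thus every component of excess below $r$ is exposed, and every exposed component has excess below $3r$.

Traverse each exposed component in $H$. If one of them weighs more than $\Omega/2$, reset. Otherwise discard them, and reset if $x(H)<\kappa$. If no reset occurs, $H$ is rich again.

Either kind of reset leads to exact mode. In the first case the component kept is the exposed one, whose excess is below $3r\le\kappa$. In the second, all components have positive excess and their total is below $\kappa$. There is therefore at most one such reset. All other traversals are paid for by the weight discarded.

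{\it Exact mode.} Here $H$ is connected and $x(H)<\kappa$. The link $e$ is a bridge exactly when it is outside the core, or $y$ and $z$ are disconnected in $K'$. We decide the latter by a full search of $K'$. On entering this mode the kernel has at most $\min\{\Omega,3\kappa\}$ links. Their number never grows, and it falls with each search. The searches therefore cost $O(\min\{\Omega,\kappa\}^2)$ in total.

If $e$ is a bridge, traverse its two sides in parallel, as in Ref.~\cite{EvenShiloach}, spending $\omega(v)$ units of time on node $v$. Discard the side that finishes first. It weighs no more than the other side, hence at most $\Omega/2$, and the time is proportional to its weight. The remaining graph is connected, and its excess is below $\kappa$ by Eq.~(\ref{eq:mono}). \qed

\section{Maximal coherent sets}
\label{app:coherent}

We prove Lemma~\ref{lem:coherent}. The kernel of a random core is a standard tool~\cite{PittelWormald}, and random pairings of minimum degree three are known to be connected with high probability~\cite{Wormald,Federico}. The main point here is that conditioning on a maximal coherent set, which depends on both layers, leaves enough randomness in its kernel.

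{\it Unions.} Suppose that intersecting sets $U$ and $U'$ induce coherent graphs in one layer. If both graphs are connected, so is the graph on $U\cup U'$. Otherwise one of them, say that on $U$, is rich. A component of $U\cup U'$ that meets $U$ contains a component of $U$, so its excess is at least $r$ by Eq.~(\ref{eq:mono}). A component that misses $U$ is a component of $U'$. In that case $U'$ is disconnected, hence rich, and again the excess is at least $r$. Applying Eq.~(\ref{eq:mono}) to the components that meet $U$ shows that the total excess is at least $\kappa$.

Thus the union of intersecting coherent sets is coherent. Single nodes are coherent, so the maximal coherent sets partition the nodes. We call them {\it blocks}.

{\it Rewiring.} Fix the stubs, the wiring of layer $B$ and a node $v$. Consider a wiring of layer $A$ in which the block $U$ of $v$ induces a rich graph in $A$. Let $\Sigma$ be the set of stubs of the links in the core of that graph. Pair $\Sigma$ afresh in any way for which every component of the graph formed by these stubs has excess at least $r$. Keep all other links. We claim that $U$ and $\Sigma$ are unchanged.

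Every core node has at least two stubs in $\Sigma$, and the other nodes of $U$ form trees attached to core nodes. So the graph on $U$ is still rich and its core still uses exactly $\Sigma$. The new block $U'$ of $v$ therefore contains $U$. In the new wiring, $U'$ is rich in $A$, either by definition or, if it is connected, by Eq.~(\ref{eq:mono}).

Now return to the old wiring. The components of $U'$ that miss $U$ are the same as in the new wiring. Each of the others contains a component of $U$ and has excess at least $r$. The total excess of $U'$ is unchanged, and so is layer $B$. Thus $U'$ was already coherent, and maximality gives $U'=U$.

The wirings under consideration thus fall into disjoint classes. Within a class, the pairing of $\Sigma$ is uniform subject only to every component having excess at least $r$.

{\it Passing to the kernel.} Fix a class. Let $h$ nodes have at least three stubs in $\Sigma$, and let them have $2k$ such stubs in total. Then $3h\le2k$ and $k-h\ge\kappa$. Let $b$ nodes have exactly two stubs in $\Sigma$. They can be inserted one at a time into any pairing of the $2k$ kernel stubs, in $\prod_{i=0}^{b-1}2(k+i)$ ways. This produces, exactly once, every pairing of $\Sigma$ in which no component is a cycle. The count does not depend on the kernel. Hence the kernel is a uniform pairing, conditioned on every component having excess at least $r$.

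{\it Counting.} Consider first an unconditioned pairing of the kernel stubs. If it is disconnected and every component has excess at least $r$, some component has $j$ links with $r\le j\le k/2$. Its nodes have $2j$ stubs, and number $i\le2j/3$. Since
\[
\binom hi^3\le\binom{3h}{3i}\le\binom{2k}{3i}\le\binom{2k}{2j},
\]
there are at most $j\binom{2k}{2j}^{1/3}$ candidate node sets. The stubs of a given set are paired among themselves with probability
\[
\frac{(2j-1)!!\,(2k-2j-1)!!}{(2k-1)!!}
=\frac{\binom kj}{\binom{2k}{2j}}\le\binom{2k}{2j}^{-1/2}.
\]
Using $\binom{2k}{2j}\ge(k/j)^{2j}$, we bound the probability of the event by
\begin{align*}
\sum_{r\le j\le k/2}j\Big(\frac jk\Big)^{j/3}
&\le k^{-r/3}\sum_{j\ge r}j^{1+r/3}\,2^{-(j-r)/3}\\
&=C_r\,k^{-r/3},
\end{align*}
where $C_r$ is a finite constant.

Every kernel component has excess at least one. The same bound with $r=1$ therefore shows that the unconditioned kernel is connected with probability at least $1/2$ when $M$ is large. A connected kernel satisfies the conditioning, because $k-h\ge\kappa\ge r$. So within each class the kernel is disconnected with probability at most $2C_r\kappa^{-r/3}$.

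A block that is disconnected in a layer is rich in that layer and has a disconnected kernel. Summing over $v$ and the two layers proves the lemma. \qed

\section{Links inside light trees}
\label{app:light}

We prove Lemma~\ref{lem:light}. Fix the stubs, the wiring of layer $A$ and the index $j$, and put $\sigma=2^{-5j/6}M$. Let layer $B$ have $m$ links. If the conclusion fails for a forest in layer $A$, then some integer $s$ with $3\cdot2^{-j/6}M\le s\le m$ has the following property: a forest of at most $4s$ links, with $j$-light trees, contains $s$ links of layer $B$ inside its trees.

The number of forests with at most $4s$ links is at most
\[
\sum_{f\le4s}\binom Mf\le\Big(\frac Ms\Big)^{4s}\Big(1+\frac sM\Big)^M\le\Big(\frac Ms\Big)^{4s}e^s.
\]
For a fixed forest with $j$-light trees, at most $m\sigma$ pairs of $B$-stubs lie in a common tree. Any $s$ disjoint pairs are all links with probability
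\[
\prod_{i=0}^{s-1}\frac1{2m-1-2i}\le\prod_{i=0}^{s-1}\frac1{m-i}\le\Big(\frac em\Big)^s.
\]
The trees therefore contain at least $s$ links of layer $B$ with probability at most
\[
\frac{(m\sigma)^s}{s!}\Big(\frac em\Big)^s\le\Big(\frac{e^2\sigma}s\Big)^s.
\]
Summing over the forests gives at most
\[
\Big[e^3\Big(\frac Ms\Big)^5\,2^{-5j/6}\Big]^s\le\Big(\frac{e^3}{3^5}\Big)^s\le2^{-s}.
\]
Since $2^j\le M$, we have $s\ge3M^{5/6}$. Summing over $s$, over $j$ and over the two orders of the layers completes the proof. \qed

\section{Lattices}
\label{app:lattice}

We prove Theorem~\ref{thm:lattice}. The nested boxes, auxiliary class vertices and tables follow \L\k{a}cki and Sankowski~\cite{Lacki}. We add a pass that carries global connectivity back down to the smallest boxes.

{\it Reduction.} For each layer we construct a structure that starts from the full lattice and accepts link deletions. It reports every lattice edge once, when the ends of that edge become disconnected in the layer. We first delete the absent links, and then the removed links in order. After each of these steps, we delete every reported edge from both layers until no more are reported.

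By induction, every MCC remains connected in both layers, so no edge inside an MCC is reported. When the reports stop, the ends of each remaining link are connected in both layers. The layers then have the same components, which must be the MCCs. This gives $\tau$, and the history follows as in step (vi). It remains to implement the structure for one layer in $O(N)$ total time.

{\it Joins of partitions.} A {\it split} of a partition is specified by listing a nonempty proper subset of one class, which becomes a new class. Suppose we are given partitions of several subsets of a set of $k$ elements, with each element in $O(1)$ of the subsets. Their {\it join} is the finest partition of the whole set that keeps every given class together. A link counts as a partition of its two ends, which splits when the link is deleted.

Suppose that the given partitions undergo splits that list $\mu$ elements in total. We claim that the join can be maintained, with explicit class labels, in time
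\begin{equation}
O\big((k+\mu)\log^2k\big), \label{eq:join}
\end{equation}
and that its own splits can be output with each element listed at most $\log_2k$ times.

Form a graph with a vertex for each element and a vertex for each given class, joined to the members of the class. At most $O(k)$ vertices are ever needed. The algorithm of Ref.~\cite{HDT} maintains a spanning forest of such a graph deterministically, in $O(\log^2k)$ amortized time per insertion or deletion. Its Euler tour trees can carry element counts and can be listed in linear time.

To split a class with vertex $c$, attach a new vertex $c'$ to $c$. Move each listed element from $c$ to $c'$, inserting its new edge before deleting the old one. Then delete $cc'$. Only this last deletion can split a component. If it does, list and relabel the side with fewer elements. That side has $O(1)$ vertices per element, and the class of a listed element is at least halved. This proves the claim.

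The output can also be restricted to each of a family of disjoint subsets, at constant cost per listed element. We group the list by subset, and use counters to ignore any group that is a whole class of the restriction.

{\it Boxes.} Divide the lattice into small boxes $R$ with sides of order $s_1=(\log\log N)^3$. Group these into large boxes $Q$ with sides of order $s_2=\log^3N$. Let $\partial R$ and $\partial Q$ be the nodes on their faces, and put
\[
Z_Q=\bigcup_{R\subset Q}\partial R,\qquad Z=\bigcup_Q\partial Q.
\]
Then $\sum_Q|Z_Q|=O(N/s_1)$ and $|Z|=O(N/s_2)$.

The state of a small box consists of its shape, its present links, its edges already reported and a partition of $\partial R$. This takes $O(s_1^d\log s_1)=o(\log N)$ bits. Tables indexed by all such states, and by a link to be deleted, can therefore be built in $o(N)$ time.

A deletion is passed through five stages.
\begin{enumerate}
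\item For each $R$, a table gives the partition $I_R$ of $\partial R$ by connectivity inside $R$. A split lists the side with fewer boundary nodes, so each node is listed $O(\log s_1)$ times.

\item For each $Q$, maintain the join $J_Q$ of the partitions $I_R$, $R\subset Q$, and the links between these small boxes. It partitions $Z_Q$ by connectivity inside $Q$.

\item Maintain the join $J$ of the restrictions of the $J_Q$ to $\partial Q$ and the links between large boxes. It partitions $Z$ by connectivity in the whole layer.

\item For each $Q$, maintain the join $J'_Q$ of $J_Q$ and the restriction of $J$ to $\partial Q$. It partitions $Z_Q$ by connectivity in the whole layer, because a path can leave and re-enter $Q$ only at nodes of $\partial Q$.

\item For each $R$, store the restriction of $J'_Q$ to $\partial R$ in the state of $R$, rewriting one field per listed node. This partition and the links of $R$ determine which nodes of $R$ are connected in the whole layer. Whenever the state changes, a table lists the edges of $R$ that must now be reported.
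\end{enumerate}
An edge between large boxes is tested whenever $J$ lists one of its ends. An edge between small boxes of the same $Q$ is tested whenever $J'_Q$ lists one of its ends. Together with stage 5, this reports every edge as soon as its ends are disconnected.

{\it Cost.} Each $J_Q$ and $J'_Q$ lists an element $O(\log\log N)$ times, and $J$ lists an element $O(\log N)$ times. By Eq.~(\ref{eq:join}), stage 3 takes
\[
O\Big(\frac N{s_2}\,\log\log N\,\log^2N\Big)=O(N)
\]
time. Stages 2 and 4 take
\[
O\Big(\Big[\frac N{s_1}\log\log N+\frac N{s_2}\log N\Big](\log\log N)^2\Big)=O(N).
\]
Stages 1 and 5 and the edge tests take constant time per deletion, listed node and reported edge. These also total $O(N)$. \qed

\end{document}
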